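\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Spanning closed trails in digraphs:\\ a proof of the Bang-Jensen--Thomass\'e conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is {\bf supereulerian} if some closed directed trail passes through all of its vertices. Bang-Jensen and Thomass\'e conjectured that a digraph $D$ is supereulerian whenever its arc-connectivity $\lambda(D)$ is at least its independence number $\alpha(D)$. We prove this conjecture. We also show that if $\lambda(D)\geq\alpha(D)+1$, then $D$ has a spanning trail from any vertex to any other vertex, and we extend this to $k$ trails when $\lambda(D)\geq\alpha(D)+k$. Each of these bounds is best possible for every value of the independence number.\\
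\noindent{\bf Keywords:} supereulerian digraph; spanning trail; arc-connectivity; independence number; Chv\'atal--Erd\H{o}s condition.
\end{abstract}

\section{Introduction}

A {\bf trail} in a digraph $D=(V,A)$ is a directed walk which repeats no arc. It is {\bf spanning} if it visits every vertex of $V$. The digraph $D$ is {\bf supereulerian} if it has a spanning closed trail, and it is {\bf eulerian-connected} if it has a spanning trail from $s$ to $t$ for all distinct $s,t\in V$. These notions relax those of being hamiltonian and hamiltonian-connected. For undirected graphs, the two stronger properties follow from a comparison between the connectivity $\kappa$ and the independence number $\alpha$.

\begin{theorem}[Chv\'atal--Erd\H{o}s]\cite{CE}\label{thm:CE}
Let $G$ be a graph on at least 3 vertices. If $\kappa(G)\geq\alpha(G)$, then $G$ is hamiltonian. If $\kappa(G)\geq\alpha(G)+1$, then $G$ is hamiltonian-connected.
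\end{theorem}

The independence number of a digraph is that of its underlying graph. With this definition Theorem~\ref{thm:CE} does not extend to digraphs, as there are 2-strong digraphs of independence number 2 with no hamiltonian cycle, see \cite{JO}. In 2011 Bang-Jensen and Thomass\'e proposed that it does extend if cycles are replaced by closed trails, even with the arc-connectivity $\lambda(D)$ in place of the vertex-connectivity.

\begin{conjecture}[Bang-Jensen and Thomass\'e, see \cite{BM}]\label{conj:BT}
Every digraph $D$ with $\lambda(D)\geq\alpha(D)$ is supereulerian.
\end{conjecture}

The case $\alpha(D)=1$ follows from Camion's theorem \cite{camion}. Bang-Jensen and Maddaloni \cite{BM} verified the conjecture for semicomplete multipartite digraphs and for quasi-transitive digraphs. They also used flows to prove the following result, which shows that the whole difficulty lies in making the subdigraph connected.

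\begin{theorem}\cite{BM}\label{thm:factor}
If $\lambda(D)\geq\alpha(D)$, then $V(D)$ can be covered by vertex-disjoint closed trails of positive length.
\end{theorem}

Other work replaces $\alpha(D)$ by a different parameter. Algefari and Lai \cite{AL} proved that $D$ is supereulerian if $\lambda(D)$ is at least the size of a maximum matching. Chv\'atal--Erd\H{o}s conditions for closed trails have also been studied for the parameter $\alpha_2(D)\geq\alpha(D)$, the largest size of a vertex set spanning no 2-cycle. There the case $\alpha_2(D)=4$ was treated recently by Liu and Zhou \cite{LZ}. As far as we know, Conjecture~\ref{conj:BT} itself was open already for $\alpha(D)=2$. For trails with given ends, Bang-Jensen, Havet and Yeo dealt with independence number 1.

\begin{theorem}\cite{BHY}\label{thm:BHY}
Every 2-arc-strong semicomplete digraph is eulerian-connected.
\end{theorem}

Our main result confirms Conjecture~\ref{conj:BT} and extends Theorem~\ref{thm:BHY} to all digraphs.

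\begin{theorem}\label{thm:main}
Let $D$ be a digraph on at least 2 vertices.
\begin{description}
\item[(i):] If $\lambda(D)\geq\alpha(D)$, then $D$ is supereulerian.
\item[(ii):] If $\lambda(D)\geq\alpha(D)+1$, then $D$ is eulerian-connected.
\end{description}
\end{theorem}

Neither bound can be lowered for any value of $\alpha(D)$, see Proposition~\ref{prop:sharp}. Part (i) also shows that $\lambda(D)\geq\alpha_2(D)$ is sufficient for every value of $\alpha_2(D)$.

One step of the proof resembles an idea of Bang-Jensen, Bessy and Yeo \cite{BBY}. To find a non-separating spanning tree when $\alpha(D)\leq2\leq\lambda(D)$, they grow a maximal piece of $D$ inside which a spanning tree can be removed without any effect on reachability. Arc-connectivity supplies two arcs on the boundary of the piece, and the bound on the independence number forces an arc between their outer ends. That arc makes one of the two boundary arcs redundant.

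We apply a similar exchange to a maximal piece on which the current subdigraph is connected, so that any change which keeps the piece connected is harmless to the rest. For general $\alpha(D)$ one has to control which boundary arc is given up. We do so by an induction over nested pieces, in which each level may set aside one vertex until too many have been set aside to be independent. This peeling is in the spirit of the usual proof of the Gallai--Milgram theorem \cite{GM}. The proof uses none of the results quoted above.

Section~\ref{sec:term} contains notation and the extremal examples. In Section~\ref{sec:frames} we prove the exchange lemma on which everything rests. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from a stronger statement, with a weaker cut condition and any number of trails. Section~\ref{sec:remarks} lists some questions that remain.

\section{Terminology and Preliminaries}\label{sec:term}

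We follow \cite{BG} for standard notation. Digraphs are finite, have at least 2 vertices and have no loops. Parallel arcs and 2-cycles are allowed.

Let $D=(V,A)$ be a digraph, let $F\subseteq A$ and let $X\subseteq V$. We write $d^+_F(X)$ for the number of arcs of $F$ from $X$ to $V\sm X$, and $d^-_F(X)$ for the number from $V\sm X$ to $X$. When $F=A$ we write $d^+_D(X)$ and $d^-_D(X)$. Thus $\lambda(D)$ is the least value of $d^+_D(X)$ over all $X$ with $\emptyset\neq X\neq V$. A set of vertices is {\bf independent} if no arc has both ends in it.

By $F[X]$ we mean the vertex set $X$ together with the arcs of $F$ which have both ends in $X$. The words {\bf connected} and {\bf component} always refer to the underlying undirected graph. In particular $F[X]$ is connected when $|X|=1$. We write $F+a$ and $F-a$ for the result of adding or deleting the arc $a$.

For a function $f$ on $V$ we put $f(X)=\sum_{v\in X}f(v)$. The function $\chi_v$ takes the value 1 at $v$ and 0 elsewhere. The {\bf excess} of $F$ at a vertex $v$ is
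\[
\eps_F(v)=d^-_F(v)-d^+_F(v).
\]
Hence $\eps_F(X)=d^-_F(X)-d^+_F(X)$, and adding an arc $pq$ to $F$ adds $\chi_q-\chi_p$ to $\eps_F$. We use Euler's theorem in the following form, see \cite{BG}.

\begin{proposition}\label{prop:euler}
Let $D=(V,A)$ be a digraph and let $s,t\in V$, possibly with $s=t$. A set $F\subseteq A$ is the arc set of a spanning trail from $s$ to $t$ if and only if $F[V]$ is connected and $\eps_F=\chi_t-\chi_s$.
\end{proposition}

Only some of the independent sets will matter. For $\emptyset\neq X\neq V$, let $\beta_D(X)$ be the largest size of an independent set $Y\subseteq V\sm X$ such that $D$ has no arc from $X$ to $Y$. The empty set is allowed as $Y$, so $0\leq\beta_D(X)\leq\alpha(D)$.

The next example is based on the standard counting obstruction to spanning closed trails. With $k=0$ and $k=1$ it shows that the two parts of Theorem~\ref{thm:main} are sharp.

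\begin{proposition}\label{prop:sharp}
For all integers $a\geq1$ and $k\geq0$ there is a digraph $D=(V,A)$ with $\alpha(D)=a$ and $\lambda(D)=a+k-1$, and there are distinct $s,t\in V$, such that no $F\subseteq A$ with $F[V]$ connected satisfies $\eps_F=k(\chi_t-\chi_s)$.
\end{proposition}

\begin{proof}
Put $m=a+k-1$. Take complete digraphs on disjoint sets $P$ and $Q$ of size $m+1$, and an independent set $I$ of $a$ further vertices. Add all arcs from $P$ to $I\cup Q$, all arcs from $I$ to $Q$, and a matching of $m$ arcs from $Q$ to $P$. Every vertex of $P\cup Q$ is adjacent to all other vertices, so $\alpha(D)=a$.

If fewer than $m$ arcs are deleted, then $P$ and $Q$ still induce strong digraphs and are still joined in both directions. Moreover, every vertex of $I$ keeps an arc from $P$ and an arc to $Q$. As $d^+_D(Q\cup I)=m$, we get $\lambda(D)=m$.

Let $s\in Q$ and $t\in P$, and suppose that $F$ exists. Each vertex of $I$ is incident with an arc of $F$ and has excess 0, so it is entered by an arc of $F$ from $P$. Therefore $d^+_F(Q\cup I)=d^-_F(Q\cup I)+k\geq a+k>m$, a contradiction.
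\end{proof}

\section{Moving the end of a trail inside a connected piece}\label{sec:frames}

Throughout this section $D=(V,A)$ is a fixed digraph. A {\bf frame} is a quadruple $\Phi=(X,Y,F,x)$, where $X$ and $Y$ are disjoint subsets of $V$, $F\subseteq A$ and $x\in X$, such that the following holds.
\begin{description}
\item[(F1)] $F[X]$ is connected.
\item[(F2)] Every vertex of $Y$ has in-degree 0 and out-degree 1 in $F[X\cup Y]$.
\end{description}
The set $Y$ may be empty. The {\bf offset} of $\Phi$ is the function $b=\eps_F-\chi_x$. One may think of $F$ as a trail which ends at $x$, of $X$ as the piece we are working in, and of $Y$ as a set of vertices which must stay attached to that piece.

A {\bf variant} of $\Phi$ is a pair $(F',x')$, with $F'\subseteq A$ and $x'\in X\cup Y$, such that the following holds.
\begin{description}
\item[(V1)] Every arc that belongs to exactly one of $F$ and $F'$ has both ends in $X\cup Y$.
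\item[(V2)] $\eps_{F'}=b+\chi_{x'}$.
\item[(V3)] Every vertex of $Y\sm\{x'\}$ has in-degree 0 in $F'[X\cup Y]$.
\end{description}
We call $x'$ the {\bf end} of the variant. The variant is {\bf connected} if $F'[X\cup Y]$ is connected. For example, $(F,x)$ is a connected variant.

\begin{proposition}\label{prop:variant}
Let $(F',x')$ be a connected variant of a frame $\Phi=(X,Y,F,x)$ with $x'\in X$. Then $(X,Y,F',x')$ is a frame with the same offset as $\Phi$. In particular, $F'[X]$ is connected.
\end{proposition}

\begin{proof}
Let $y\in Y$. By (V2) we have $\eps_{F'}(y)=\eps_F(y)$. Hence, by (V1) and (F2), the out-degree of $y$ in $F'[X\cup Y]$ exceeds its in-degree there by 1. By (V3) these degrees are 1 and 0, which gives (F2). Thus every vertex of $Y$ is a pendant vertex of $F'[X\cup Y]$ whose neighbour lies in $X$. Deleting these vertices preserves connectivity, which gives (F1). The offsets agree by (V2).
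\end{proof}

A vertex $v$ is a {\bf gate} of $\Phi$ if one of the following holds.
\begin{description}
\item[(G1)] $v\in Y$.
\item[(G2)] $v\in X$ and some arc of $A\sm F$ goes from $v$ to $V\sm(X\cup Y)$.
\item[(G3)] $v\in X$ and some arc of $F$ goes from $V\sm(X\cup Y)$ to $v$.
\end{description}
From a gate of type (G2) the end can be moved out of $X\cup Y$ by adding an arc, and from a gate of type (G3) by deleting one. By (V1), conditions (G2) and (G3) are unchanged when $F$ is replaced by the arc set of a variant.

Finally, a set $S\subsetneq V$ is {\bf ample} for a function $b$ if
\[
d^+_D(S')+b(S')\geq\beta_D(S')\qquad\mbox{for every non-empty }S'\subseteq S .
\]
Every subset of an ample set is ample.

\begin{lemma}\label{lem:gate}
Let $\Phi=(X,Y,F,x)$ be a frame with offset $b$.
\begin{description}
\item[(a):] If $u\in X$ and $X\sm\{u\}$ is ample for $b$, then $\Phi$ has a connected variant whose end is $u$ or a gate of $\Phi$.
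\item[(b):] If $X$ is ample for $b$, then $\Phi$ has a connected variant whose end is a gate of $\Phi$.
\end{description}
\end{lemma}

\begin{proof}
We use induction on $|X|$. For each value of $|X|$ we first prove (a) for all frames, using (b) for smaller values. We then deduce (b) from (a). In both parts we may assume that
\begin{equation}\label{eq:nogate}
\mbox{no connected variant of $\Phi$ ends at a gate of $\Phi$.}
\end{equation}
In particular, by (G1), every connected variant of $\Phi$ ends in $X$.

\medskip
\noindent{\bf Proof of (a).} If $|X|=1$, then $u=x$ and $(F,x)$ is the required variant. So let $|X|\geq2$, and suppose that no connected variant ends at $u$.

Call a variant $(F',x')$ of $\Phi$ {\bf good} if $x'\in X$ and every component of $F'[X]$ contains $x'$ or $u$. Let $R\subseteq X$ be the set of ends of good variants. By \eqref{eq:nogate} and Proposition~\ref{prop:variant}, every connected variant is good.

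We have $u\notin R$. Indeed, if $(F',u)$ were good, then $F'[X]$ would be connected. By (V1)--(V3) and (F2), every vertex of $Y$ would have an arc of $F'$ to $X$. Hence $(F',u)$ would be a connected variant.

For each connected variant $(F',x')$, consider the component of $F'[R]$ which contains $x'$. Choose a connected variant $(F_1,x_1)$ for which this component has as many vertices as possible, and let $X_1$ be its vertex set. Then $X_1\subseteq R\subseteq X\sm\{u\}$, the digraph $F_1[X_1]$ is connected, and
\begin{equation}\label{eq:component}
\mbox{no arc of $F_1$ joins $X_1$ and $R\sm X_1$, in either direction.}
\end{equation}

Let $C$ be the vertex set of the component of $F_1[X\sm X_1]$ which contains $u$. As $F_1[X]$ is connected, $F_1$ has at least one arc between $C$ and $X_1$. If there is exactly one such arc and it is directed from $C$ to $X_1$, let $Y^*$ consist of its tail. In all other cases let $Y^*=\emptyset$. Put
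\[
Y_1=Y^*\cup\{y\in Y : \mbox{$F_1$ has an arc from $y$ to $X_1$}\}.
\]

\medskip
\noindent{\bf Claim A:} {\em $\Phi_1=(X_1,Y_1,F_1,x_1)$ is a frame with offset $b$.}

\smallskip
\noindent{\bf Proof of Claim A:} Only (F2) needs checking. By Proposition~\ref{prop:variant}, a vertex of $Y\cap Y_1$ is incident with exactly one arc of $F_1[X\cup Y]$, and this arc goes from it to $X_1$. So (F2) holds for these vertices, and no arc of $F_1$ joins them to $Y^*$. A vertex of $Y^*$ has exactly one arc of $F_1$ to $X_1$ and none from $X_1$, by definition. This proves Claim~A.

\medskip
The set $X_1$ is ample for $b$ and is smaller than $X$. By the induction hypothesis (b), the frame $\Phi_1$ has a connected variant $(F_2,x_2)$ such that $x_2$ is a gate of $\Phi_1$.

\medskip
\noindent{\bf Claim B:} {\em The pair $(F_2,x_2)$ is a connected variant of $\Phi$, and $x_2\in X_1$. Both $F_2[X]$ and $F_2[X_1]$ are connected, and every vertex of $Y^*$ has an arc of $F_2$ to $X_1$.}

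\smallskip
\noindent{\bf Proof of Claim B:} The sets $F_1$ and $F_2$ differ only in arcs with both ends in $X_1\cup Y_1\subseteq X\cup Y$. This gives (V1) for $\Phi$, and (V2) holds because $\Phi$ and $\Phi_1$ have the same offset. No arc of $F_1[X\cup Y]$ has its head in $Y$, and no arc of $F_2[X_1\cup Y_1]$ has its head in $Y_1\sm\{x_2\}$. This gives (V3).

The digraph $F_2[X\cup Y]$ arises from the connected digraph $F_1[X\cup Y]$ by replacing $F_1[X_1\cup Y_1]$ with a connected digraph on the same vertices. Hence it is connected.

It follows that $x_2\in R\subseteq X$. By \eqref{eq:component} we have $Y^*\cap R=\emptyset$, so $x_2\notin Y_1$ and thus $x_2\in X_1$. The remaining assertions follow from Proposition~\ref{prop:variant}, applied to $\Phi$ and to $\Phi_1$. This proves Claim~B.

\medskip
By Claim~B, the vertex $x_2$ is a gate of $\Phi_1$ of type (G2) or (G3). By \eqref{eq:nogate}, it is not a gate of $\Phi$.

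\medskip
\noindent{\em Case 1. There is an arc $x_2v\in A\sm F_1$ with $v\notin X_1\cup Y_1$.}

This arc is not in $F_2$ either. As $x_2$ is not a gate of $\Phi$, we have $v\in X\cup Y$. Hence $(F_2+x_2v,\,v)$ is a connected variant of $\Phi$, and so $v\in R$. Since $F_2[X_1]$ is connected, the component of $(F_2+x_2v)[R]$ which contains $v$ includes all of $X_1\cup\{v\}$. This contradicts the choice of $(F_1,x_1)$.

\medskip
\noindent{\em Case 2. There is an arc $vx_2\in F_1$ with $v\notin X_1\cup Y_1$.}

This arc is also in $F_2$. As $x_2$ is not a gate of $\Phi$, we have $v\in X\cup Y$. The definition of $Y_1$ rules out $v\in Y$. So $v\in X\sm X_1$, and \eqref{eq:component} gives $v\notin R$. Let $F_3=F_2-vx_2$. Then $(F_3,v)$ is a variant of $\Phi$. We show that it is good, which contradicts $v\notin R$.

Since $F_2[X]$ is connected, every component of $F_3[X]$ contains $v$ or $x_2$. It therefore suffices to show that $x_2$ and $u$ lie in the same component. The digraph $F_3[X_1]=F_2[X_1]$ is connected. The set $C$ contains at most one vertex of $X_1\cup Y_1$, so $F_3[C]=F_1[C]$, which is connected too. It remains to find an arc of $F_3$ between $C$ and $X_1$.

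If $Y^*\neq\emptyset$, then Claim~B gives an arc of $F_2$ from $Y^*\subseteq C$ to $X_1$. This arc lies in $F_3$, because $v\notin Y^*$. If $Y^*=\emptyset$, then $F_1$ and $F_2$ have the same non-empty set of arcs between $C$ and $X_1$. By the definition of $Y^*$, that set does not consist of the arc $vx_2$ alone. So again one of its arcs lies in $F_3$.

\medskip
Both cases lead to a contradiction, and (a) follows.

\medskip
\noindent{\bf Proof of (b).} We derive a contradiction from \eqref{eq:nogate}. By (a) and \eqref{eq:nogate}, every vertex of $X$ is the end of a connected variant of $\Phi$. Hence no vertex of $X$ is a gate.

\medskip
\noindent{\bf Claim C:} {\em The digraph $D$ has no arc from $X$ to $Y$. Every arc of $D$ which leaves $X$ belongs to $F$, and every arc of $F$ which enters $X$ has its tail in $Y$.}

\smallskip
\noindent{\bf Proof of Claim C:} Suppose that $uy\in A$ with $u\in X$ and $y\in Y$. Let $(F',u)$ be a connected variant. By (V3) we have $uy\notin F'$, so $(F'+uy,\,y)$ is a connected variant which ends at a gate. This contradicts \eqref{eq:nogate} and proves the first assertion. The other two now follow, since no vertex of $X$ satisfies (G2) or (G3). This proves Claim~C.

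\medskip
Using (F2), Claim~C and the fact that $X$ is ample, we obtain
\[
|Y|=d^-_F(X)=d^+_F(X)+\eps_F(X)=d^+_D(X)+b(X)+1>\beta_D(X).
\]
As there is no arc from $X$ to $Y$, the set $Y$ is not independent. Let $yy'$ be an arc of $D$ with $y,y'\in Y$, and let $yu$ be the unique arc of $F$ from $y$ to $X$.

Consider the frame $\Phi'=(X,Y\sm\{y\},F,x)$, whose offset is again $b$. By Claim~C, its gates are $u$ and the vertices of $Y\sm\{y\}$. Applying (a) to $\Phi'$ and $u$, we get a connected variant $(F',x')$ of $\Phi'$ with $x'\in\{u\}\cup(Y\sm\{y\})$. The sets $F$ and $F'$ have the same arcs at $y$, and one of these is $yu$. Hence $(F',x')$ is also a connected variant of $\Phi$. By \eqref{eq:nogate} we have $x'=u$, and then $yy'\notin F'$ by (V3).

Now let $F''=F'-yu+yy'$. Then $\eps_{F''}=\eps_{F'}-\chi_u+\chi_{y'}=b+\chi_{y'}$, and $y'$ is the only vertex of $Y$ with positive in-degree in $F''[X\cup Y]$. Moreover, $F''[X\cup Y]$ consists of the connected digraph $F'[(X\cup Y)\sm\{y\}]$ together with the vertex $y$, which is attached by the arc $yy'$. Thus $(F'',y')$ is a connected variant of $\Phi$ which ends at a gate. This contradicts \eqref{eq:nogate} and completes the proof of the lemma.
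\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove a more general statement.

\begin{theorem}\label{thm:general}
Let $k\geq0$ be an integer and let $D=(V,A)$ be a digraph such that
\begin{equation}\label{eq:cut}
d^+_D(X)\geq\beta_D(X)+k\qquad\mbox{whenever }\emptyset\neq X\subsetneq V.
\end{equation}
Let $s_1,\ldots,s_k,t_1,\ldots,t_k$ be vertices of $D$, not necessarily distinct. Then there is a set $F\subseteq A$ such that $F[V]$ is connected and $\eps_F=\sum_{i=1}^k(\chi_{t_i}-\chi_{s_i})$.
\end{theorem}

\begin{proof}
We use induction on $k$. Note that a frame of the form $(V,\emptyset,F,x)$ has no gates.

\medskip
\noindent{\em Case 1. $k=0$.}

By Proposition~\ref{prop:euler}, we must show that $D$ is supereulerian. Let $B$ be a smallest set of new arcs on $V$ whose addition makes $D$ supereulerian. Such a set exists, since we may add a hamiltonian cycle. Suppose that $B\neq\emptyset$. Choose an arc $xu\in B$, and let $D'$ be obtained from $D$ by adding the other arcs of $B$. By the choice of $B$, the digraph $D'$ is not supereulerian. Adding arcs cannot decrease $d^+(X)$ and cannot increase $\beta(X)$, so $D'$ also satisfies \eqref{eq:cut}.

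A spanning closed trail of $D'+xu$ must use the new arc $xu$. Deleting this arc leaves a spanning trail of $D'$ from $u$ to $x$. Let $F$ be its arc set. Then $(V,\emptyset,F,x)$ is a frame in $D'$ with offset $b=-\chi_u$. As $b$ vanishes on $V\sm\{u\}$, this set is ample for $b$ in $D'$. By Lemma~\ref{lem:gate}(a), the frame has a connected variant $(F',u)$. Now $F'[V]$ is connected and $\eps_{F'}=b+\chi_u=0$. Hence $D'$ is supereulerian, a contradiction. So $B=\emptyset$, as required.

\medskip
\noindent{\em Case 2. $k\geq1$.}

By induction there is a set $F\subseteq A$ such that $F[V]$ is connected and $\eps_F=\sum_{i=1}^{k-1}(\chi_{t_i}-\chi_{s_i})$. The frame $(V,\emptyset,F,s_k)$ has offset
\[
b=\sum_{i=1}^{k-1}\chi_{t_i}-\sum_{i=1}^{k}\chi_{s_i}.
\]
So $b(X)\geq-k$ for every $X\subseteq V$, and \eqref{eq:cut} shows that $V\sm\{t_k\}$ is ample for $b$. By Lemma~\ref{lem:gate}(a), there is a connected variant $(F',t_k)$. As $\eps_{F'}=b+\chi_{t_k}$, the set $F'$ has the desired properties.
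\end{proof}

We restate the main theorem for convenience.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.} {\em Let $D$ be a digraph on at least 2 vertices.
\begin{description}
\item[(i):] If $\lambda(D)\geq\alpha(D)$, then $D$ is supereulerian.
\item[(ii):] If $\lambda(D)\geq\alpha(D)+1$, then $D$ is eulerian-connected.
\end{description}}

\begin{proof}
If $\lambda(D)\geq\alpha(D)+k$, then \eqref{eq:cut} holds, because $d^+_D(X)\geq\lambda(D)$ and $\beta_D(X)\leq\alpha(D)$. Parts (i) and (ii) now follow from Proposition~\ref{prop:euler} and the cases $k=0$ and $k=1$ of Theorem~\ref{thm:general}.
\end{proof}

For larger $k$ we obtain a cover by trails whose first and last vertices are prescribed up to their pairing.

\begin{corollary}\label{cor:trails}
Let $k\geq1$, let $D$ be a digraph with $\lambda(D)\geq\alpha(D)+k$, and let $s_1,\ldots,s_k,t_1,\ldots,t_k\in V(D)$. Then there are a permutation $\pi$ of $\{1,\ldots,k\}$ and arc-disjoint trails $W_1,\ldots,W_k$, where $W_i$ goes from $s_i$ to $t_{\pi(i)}$, whose union is a connected spanning subdigraph of $D$. A trail is allowed to consist of a single vertex.
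\end{corollary}

\begin{proof}
Take $F$ from Theorem~\ref{thm:general}. Add to $F[V]$ a new vertex $r$ and, for each $i$, new arcs $rs_i$ and $t_ir$. The result is connected and has excess 0 everywhere, so it has an Euler tour. Deleting $r$ from this tour leaves the required trails.
\end{proof}

By Proposition~\ref{prop:sharp}, the bound in Corollary~\ref{cor:trails} is best possible for all $k$ and all values of $\alpha(D)$.

\section{Remarks and open problems}\label{sec:remarks}

The proof of Lemma~\ref{lem:gate} takes a maximum over all connected variants of a frame, and we do not obtain a polynomial algorithm from it. By contrast, the closed trails in Theorem~\ref{thm:factor} can be found by a flow computation.

\begin{problem}
Is there a polynomial algorithm which finds a spanning closed trail in a given digraph $D$ with $\lambda(D)\geq\alpha(D)$?
\end{problem}

Chv\'atal and Erd\H{o}s \cite{CE} also proved that a graph with $\kappa(G)\geq\alpha(G)-1$ has a hamiltonian path. The analogous statement for trails holds when $\alpha(D)=2$, since every strong digraph of independence number 2 has a hamiltonian path \cite{CM}.

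\begin{question}
Does every digraph $D$ with $\lambda(D)\geq\alpha(D)-1$ have a spanning trail?
\end{question}

Our argument lets the end of a trail move along any unused arc, and so it relies on the freedom to revisit vertices. It therefore says nothing about the conjecture of Jackson and Ordaz \cite{JO} that every $(\alpha_2(D)+1)$-strong digraph $D$ is hamiltonian. For recent progress on that conjecture, see Li and Ning \cite{LN}.

\end{document}
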